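\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Lb}{\Lambda}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\case}[1]{\smallskip\noindent\underline{#1}.\ }

\begin{document}

\title{Bases of short vectors in lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every generating set of a Euclidean lattice of dimension $n\le 9$ can be replaced by a basis whose vectors are no longer than the longest generator. Martinet and Sch\"urmann proved this when the generators are minimal vectors, and their example shows that the bound $9$ is optimal. We also construct an integral lattice of minimum $3$ whose minimal vectors generate it but contain no basis. No smaller minimum is possible.
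\end{abstract}

\maketitle

\section{Introduction}

The minimal vectors of a lattice may generate it without containing a basis. Conway and Sloane \cite{CS} discovered this in dimension $11$. Martinet \cite{M07} showed that it cannot happen in dimensions $n\le 8$, and Martinet and Sch\"urmann \cite{MS} proved that it happens exactly in dimensions $n\ge 10$.

These results concern a very special class of lattices, since a generic lattice has only one pair of minimal vectors. Every lattice, on the other hand, is generated by its vectors of norm at most $m$ once $m$ is large enough. (The \emph{norm} of $x$ is $N(x)=x\cdot x$; our terminology is that of \cite{M03}.) We remove the hypothesis that $m$ is the minimum.

\begin{theorem}\label{main}
Let $\Lb$ be any lattice of dimension $n\le 9$, and let $m>0$. If $\Lb$ is generated by vectors of norm at most $m$, then it has a basis of vectors of norm at most $m$.
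\end{theorem}

The case $m=\min\Lb$ is the positive part of \cite[Theorem 1.1]{MS}, and the negative part shows that Theorem~\ref{main} fails for every $n\ge10$. In the language of \cite{Reg,ERS}, a shortest basis is always as short as a shortest generating set precisely in dimensions $n\le9$.

We also sharpen the negative part. An integral lattice generated by vectors of norm at most $2$ is an orthogonal sum of root lattices and copies of $\Z$, so it has a basis of such vectors. The example displayed in \cite{MS} has minimum $48$. In fact, examples exist as soon as the minimum exceeds $2$.

\begin{theorem}\label{min3}
In every dimension $n\ge19$ there is an integral lattice of minimum $3$ whose minimal vectors generate it but contain no basis.
\end{theorem}

The usual deformation to a well rounded lattice does not reduce Theorem~\ref{main} to \cite{MS}, because it may push generators beyond the bound $m$. We do use it, in Section~\ref{frames}, to import what we need from the classification of Keller, Martinet and Sch\"urmann \cite{KMS}. This is the only computer-assisted input. The computations of \cite{MS} for the indices $5$ and $6$ are not needed.

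In Section~\ref{reduction} we show that a suitable counterexample to Theorem~\ref{main} has $n+1$ generators of norm at most $m$, of which at most one has norm less than $m$. The rest of the proof studies the linear relation between them. The main difficulty is that the classification does not bound the coefficient of the shorter generator. Inequalities in the style of Watson \cite{Wat} and Zahareva \cite{Zah}, given in Section~\ref{watson}, leave seventeen relations. These are listed in Section~\ref{list} and excluded by hand in Section~\ref{exclusion}. Section~\ref{example} proves Theorem~\ref{min3} and can be read independently.

Theorem~\ref{main} concerns the largest norm in a basis. We do not settle the analogous question for products of norms, that is, whether the invariants $H_b$ and $H_g$ of \cite{M14} agree for $n\le9$.

\section{Frames of successive minima}\label{frames}

Let $\Lb$ be a lattice in an $n$-dimensional Euclidean space $E$. A \emph{frame} is a sequence $e_1,\dots,e_n$ in which each $e_i$ is a shortest vector of $\Lb$ outside the span of its predecessors. Let $\Lb'$ be the sublattice it generates. If $\Lb/\Lb'$ is cyclic of order $d$, a generator $(c_1e_1+\dots+c_ne_n)/d$ has \emph{type} $(m_1,\dots,m_{\lfloor d/2\rfloor})$, where $m_r$ is the number of $i$ with $c_i\equiv\pm r \pmod d$.

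\begin{prop}[\cite{KMS}, {\cite[Section 4]{MS}}]\label{classif}
Let $\Lb$ be a $9$-dimensional lattice with no basis of minimal vectors, and let $\Lb'$ be generated by nine independent minimal vectors of $\Lb$. Then $[\Lb:\Lb']\le9$. If $\Lb/\Lb'$ is cyclic of order $d\ge7$, it has a generator of one of the following types:
\[
\begin{array}{ll}
d=7:&(5,2,2),\ (4,2,3);\\
d=8:&(3,4,2,0),\ (3,3,2,1),\ (3,2,2,2),\ (2,4,2,1),\ (3,1,3,2);\\
d=9:&(2,2,3,2).
\end{array}
\]
\end{prop}

Indeed, \cite{KMS} lists the codes describing $\Lb/\Lb'$, together with the minimal vectors that each code forces. It is recorded in \cite[Section 4]{MS} that these vectors contain a basis for all codes of order at least $10$, and for all cyclic codes of order $7$, $8$ or $9$ other than those above.

We apply this to arbitrary frames by means of Martinet's deformation argument \cite[Theorem 1.5]{M01}, in the following form.

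\begin{lemma}\label{deform}
For every frame $e_1,\dots,e_n$ there is a quadratic form $N'\ge N$ on $E$ for which all the $e_i$ are minimal vectors of $\Lb$, with $N'(e_i)=N(e_n)$.
\end{lemma}

\begin{proof}
Suppose that $N(e_1)=\dots=N(e_k)<N(e_{k+1})$. Let $\pi$ be the projection onto the span $F$ of $e_1,\dots,e_k$ along the span of the other $e_i$. Replace $N$ by $N+cN\circ\pi$, where $1+c=N(e_{k+1})/N(e_1)$. Norms on $F$ are multiplied by $1+c$, those of $e_{k+1},\dots,e_n$ are unchanged, and no norm decreases. So the $e_i$ still form a frame, and the first $k+1$ of them now have equal norms. Repeat this step.
\end{proof}

Until Section~\ref{example} we scale so that $m=1$. A non-zero lattice vector is \emph{short} if its norm is at most $1$, and a basis is short if its vectors are. A \emph{counterexample} is a lattice of dimension $n\le9$ which is generated by short vectors and has no short basis.

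\begin{corol}\label{corframe}
Let $\Lb'$ be generated by a frame $e_1,\dots,e_n$ of a counterexample $\Lb$.
\begin{enumerate}
\item We have $[\Lb:\Lb']\le9$.
\item If $\Lb/\Lb'$ is cyclic of order $d\ge7$, then $n=9$. For any generator, no $c_i$ is divisible by $d$, and its type satisfies $m_1\ge2$ if $d=7$; $m_1\ge2$, $m_3\le3$ and $m_4\le2$ if $d=8$; and $m_3=3$ if $d=9$.
\item Every $f=\sum\theta_ie_i$ in $\Lb\setminus\Lb'$ satisfies $\sum|\theta_i|\ge2$.
\end{enumerate}
\end{corol}

\begin{proof}
Take $N'$ as in Lemma~\ref{deform}. Its minimal vectors are short for $N$, so they contain no basis. This remains true after adding $9-n$ orthogonal summands of dimension one with the same minimum. Now (1) and (2) follow from Proposition~\ref{classif}: each listed type has sum $9$, and a change of generator only permutes the $m_r$ with $r$ prime to $d$.

Part (3) is Watson's inequality. For the scalar product of $N'$, the inequalities $N'(f\pm e_i)\ge N'(e_i)$ give $2|f\cdot e_i|\le N'(f)$, whence $2N'(f)\le N'(f)\sum|\theta_i|$.
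\end{proof}

\section{Reduction to a single relation}\label{reduction}

Assume that Theorem~\ref{main} is false, and choose a counterexample $\Lb$ whose set $S$ of short vectors is as small as possible.

We may suppose that the vectors of norm $1$ span $E$. For if a linear form $\ell\ne0$ vanishes on them, we replace $N$ by $N+t\ell^2$, with $t$ maximal such that all vectors of $S$ remain short. This preserves $S$ and enlarges the span of the vectors of norm $1$. It follows that
\begin{equation}\label{tight}
\text{every generating set $T\subset S$ has at least $n$ vectors of norm $1$.}
\end{equation}
Otherwise some $\ell\ne0$ vanishes on the vectors of norm $1$ in $T$. For small $t>0$, the form $N+t\ell^2$ keeps $T$ short and gives a counterexample with fewer short vectors.

\begin{prop}\label{single}
The vectors of $\Lb$ of norm less than $1$ lie on a line, and $\Lb$ is generated by $n+1$ short vectors, one of which is minimal.
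\end{prop}

\begin{proof}
Let $F$ be the span of the vectors of norm less than $1$, and let $k=\dim F$. In a frame $e_1,\dots,e_n$, the first $k$ vectors have norm less than $1$ and span $F$. The frame generates a sublattice of index at most $9$, so adjoining at most three short vectors gives a generating set. Hence $k\le3$ by \eqref{tight}. By Corollary~\ref{corframe}(3), no non-zero vector $\sum_{i\le k}\theta_ie_i$ with $|\theta_i|\le\frac12$ lies in $\Lb$. So $e_1,\dots,e_k$ is a basis of $\Lb\cap F$.

Choose $w_1,\dots,w_s\in S$, with $s$ minimal, such that
\[
T=\{e_1,\dots,e_k,w_1,\dots,w_s\}
\]
generates $\Lb$, and write $|T|=n+r$. We have $r\ge1$, and $r\ge k$ by \eqref{tight}. It therefore suffices to prove that $r=1$.

The module $K\subset\Z^T$ of relations has rank $r$. Fix a basis of $K$, and for $v\in T$ let $a(v)\in\Z^r$ list the coefficients of $v$ in these $r$ relations. For $J\subset T$, the group $\Lb/\langle T\setminus J\rangle$ is the cokernel of the projection $K\to\Z^J$. We note three facts.

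(a) Each $a(w_i)$ is divisible by a prime, because $w_i$ cannot be omitted from $T$.

(b) If $r$ of the $a(w_i)$ have determinant $\delta\ne0$, then omitting these $w_i$ from $T$ leaves a frame, which generates a sublattice of index $|\delta|$. Thus $|\delta|\le9$.

(c) For each prime $p$, the $a(w_i)$ span $(\Z/p\Z)^r$. Indeed, if all the $w_i$ have coefficients divisible by $p$ in a relation, then so do $e_1,\dots,e_k$, since they form a basis of $\Lb\cap F$. The relation then lies in $pK$.

By (c), some $r$ of the $a(w_i)$ have odd determinant. Each of them is divisible by an odd prime, so $3^r\le9$. Suppose that $r=2$. Then these two vectors are divisible by $3$. A non-zero $a(w_i)$ divisible by a prime $p\ge5$ would have determinant at least $15$ in absolute value with one of them. So every $a(w_i)$ is divisible by $2$ or $3$. In particular, two of them which are independent modulo $3$ are divisible by $2$.

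Thus, for both $p=2$ and $p=3$, we get a frame by omitting from $T$ two vectors with $a(v)\equiv0\pmod p$. Divide a relation in $K\setminus pK$ by $p$ and apply Corollary~\ref{corframe}(3) to this frame. It shows that at least $2p$ coefficients of the relation are prime to $p$. A vector $v$ with $a(v)\not\equiv0\pmod p$ has a non-zero coefficient in exactly $p^2-p$ of the $p^2-1$ non-zero classes of $K/pK$. So there are at least $2(p+1)$ such vectors. Add these counts for $p=2$ and $p=3$. No $w_i$ is counted twice, and we obtain
\[
14\le s+2k=n+2+k\le13,
\]
a contradiction.
\end{proof}

Let $v_0,\dots,v_n$ be short generators of $\Lb$, with $v_0$ minimal. After changing signs, they satisfy
\begin{equation}\label{rel}
a_0v_0+a_1v_1+\dots+a_nv_n=0,
\end{equation}
with coprime integers $a_i\ge0$. \emph{We fix such a system with $a_0+\dots+a_n$ minimal.} Let $\Lb_j$ be generated by the $v_i$ with $i\ne j$.

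If $a_j=0$, then $\Lb_j$ has dimension $n-1$ and fewer short vectors than $\Lb$. So it has a short basis, which $v_j$ completes to a short basis of $\Lb$. Hence $a_j\ne0$ and $a_j=[\Lb:\Lb_j]\ge2$. By Proposition~\ref{single},
\begin{equation}\label{lower}
N(x)\ge1\quad\text{for all }x\in\Lb\setminus\Z v_0 .
\end{equation}
In particular $v_1,\dots,v_n$ have norm $1$. For $j\ge1$ the $v_i$ with $i\ne j$ form a frame, and $v_j$ generates $\Lb/\Lb_j$. Corollary~\ref{corframe} thus gives
\[
2\le a_j\le9\qquad(1\le j\le n).
\]
It does not apply to $a_0$ when $N(v_0)<1$.

\section{Inequalities of Watson type}\label{watson}

Call $f\in\Lb$ \emph{basic} if it forms a basis of $\Lb$ together with $n-1$ of the $v_i$. A basic vector has norm greater than $1$. For real $\theta_i$, a vector $f=\sum_{i=0}^n\theta_iv_i\in\Lb$ is basic as soon as
\begin{equation}\label{unit}
\theta_ia_j-\theta_ja_i=\pm1\quad\text{for some pair } i,j,
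\end{equation}
because its coordinate on $v_i$ in the basis of $\Lb_j$ is then $\pm1/a_j$.

For a real linear combination $y=\sum y_iv_i$, put $\|y\|=\sum|y_i|$. This always refers to the expression for $y$ that is written down.

\begin{lemma}\label{ineq}
Let $f\in\Lb$, $y=\sum y_iv_i$ and $I=\{i\mid y_i\ne0\}$. Suppose that $N(f\pm v_i)\ge1$ for all $i\in I$. Then
\[
2f\cdot y\le\|y\|\,N(f).
\]
If equality holds, then $N(f-\sgn(y_i)v_i)=N(v_i)=1$ for all $i\in I$. The inequality is strict if $f$ is basic and $|I|\ge3$.
\end{lemma}

\begin{proof}
The first two assertions follow from
\[
\|y\|\,N(f)-2f\cdot y=\sum_{i\in I}|y_i|\,\bigl(N(f-\sgn(y_i)v_i)-N(v_i)\bigr).
\]
If $f$ is basic and $|I|\ge3$, then some $v_i$ with $i\in I$ is among the $n-1$ vectors which complete $f$ to a basis. So $f\pm v_i$ is basic, and its norm exceeds $1$.
\end{proof}

For $y=f\ne0$ this is Watson's identity \cite{Wat}. It gives $\|f\|\ge2$, with strict inequality if $f$ is basic and $|I|\ge3$.

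By \eqref{lower}, the hypothesis of the lemma holds in each of the following situations.
\begin{itemize}
\item[(A)] For some $j\ge1$, we have $f\notin\Lb_j$ and $y_j=0$.
\item[(B)] We have $y_0=0$, and $f$, written on $v_1,\dots,v_n$, has at least two positive and two negative coordinates.
\end{itemize}
In (A), $f\pm v_i$ lies outside $\Lb_j\supset\Z v_0$. In (B), $f\pm v_i$ has coordinates of both signs, whereas a multiple of $v_0$ does not.

\begin{lemma}\label{cong}
Let $j\ge1$, let $q$ divide $a_j$, and let $m_r$ be the number of $i\in\{0,\dots,n\}$ with $a_i\equiv\pm r\pmod q$.
\begin{enumerate}
\item If $q=2$ or $3$, then $m_1\ge2q+1$.
\item If $q=a_j=4$, then $m_1+2m_2\ge9$.
\item If $q=a_j=5$, then $m_1+m_2\ge8$, and equality implies $m_1\in\{3,5\}$.
\item If $q=a_j=6$, then $(m_1,m_2,m_3)\ne(4,3,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $1\le r\le q/2$, let $P_r$ be the sum of the $m_r$ vectors $\pm v_i$ with $\pm a_i\equiv r\pmod q$, taking one sign for each index. By \eqref{rel}, the vector $e=\frac1q\sum_r rP_r$ lies in $\Lb\setminus\Lb_j$. We use Lemma~\ref{ineq} in situation (A) throughout.

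(1) The bound $\|e\|\ge2$ gives $m_1\ge2q$. Suppose that equality holds. Write $P_1=u_1+\dots+u_{2q}$, where $u_i$ has coefficient $c_i\equiv1\pmod q$ in \eqref{rel} and $|c_1|\le\dots\le|c_{2q}|$. Then $w=e-u_{2q}$ and all the $u_i$ have norm $1$. Since
\[
u_1=qw-u_2-\dots-u_{2q-1}+(q-1)u_{2q},
\]
replacing $u_1$ by $w$ gives another system of short generators containing a minimal vector. Substitute in \eqref{rel} and divide by $q$. The new coefficients are the integers
\[
c_1,\qquad \frac{c_i-c_1}q\quad(1<i<2q),\qquad \frac{c_{2q}+(q-1)c_1}q,\qquad \frac{a_l}q\quad(q\mid a_l).
\]
None has grown in absolute value, and $a_j$ has decreased. This contradicts the choice of the $v_i$.

(2) Some $a_i$ is odd, so $e$ is basic and $\|e\|>2$.

(3) Put $e'=2e-P_2=(2P_1-P_2)/5$. From $\|e\|,\|e'\|\ge2$ we get $m_1+2m_2\ge10$ and $2m_1+m_2\ge10$. Suppose that $m_1+m_2\le8$. Then $m_1,m_2\ge2$, so $e$ and $e'$ are basic and both inequalities are strict. Hence $m_1+m_2=8$ and $m_1,m_2\ge3$. If $m_1=m_2=4$, apply the lemma to $e$ with $y=2e-e'=P_2$, and to $e'$ with $y=2e'+e=P_1$. It gives both $e\cdot e'>0$ and $e\cdot e'<0$. (This is Zahareva's identity; see \cite{Zah,M01}.)

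(4) Suppose that $(m_1,m_2,m_3)=(4,3,1)$. Put $e'=e-P_3$ and $g=(P_1-P_2)/3$. Then
\[
2e-g=P_2+P_3,\qquad 2e'-g=P_2-P_3,\qquad 2g+e+e'=P_1,
\]
and each right-hand side has $\|y\|=4$. Apply the lemma to $e$, $e'$ and $g$ respectively. Since $e$ and $e'$ are basic, we get $e\cdot g>0$, $e'\cdot g>0$ and $(e+e')\cdot g\le0$, which is absurd.
\end{proof}

\section{The possible relations}\label{list}

Let $n_c$ be the number of $i\ge1$ with $a_i=c$, and put $\sigma=a_1+\dots+a_n$. Set $\ep_q=1$ if $q\mid a_0$, and $\eta_q=1$ if $a_0\equiv\pm1\pmod q$. Otherwise these symbols are $0$.

\begin{lemma}\label{conditions}
We have $n=9$ and $n_9=0$. Moreover:
\begin{itemize}
\item[(i)] $n_3+n_5+n_7\ge4+\ep_2$.
\item[(ii)] $n_3+n_6+\ep_3\le3$.
\item[(iii)] $n_5+\ep_5\le2$, and equality implies $n_4+n_6+\eta_5\in\{3,5\}$.
\item[(iv)] $n_6,n_7,n_8\le1$. If $n_7=1$, then $\ep_7=0$ and $n_6+n_8+\eta_7\ge2$. If $n_8=1$, then $n_7=\eta_8=1$, $n_3+n_5=3$ and $n_4\le2$.
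\item[(v)] $2a_0<\sigma$.
\item[(vi)] If $n_8=0$ and $n_3+n_5+n_7=4$, then $n_4\le3$. If in addition $a_0\ge5$, then $10+2n_4+4n_6>3n_3+5n_5+7n_7$.
\end{itemize}
\end{lemma}

\begin{proof}
At least five of $a_0,\dots,a_n$ are odd. This is Lemma~\ref{cong}(1) if some $a_j$ with $j\ge1$ is even. Otherwise $a_1\in\{3,5,7,9\}$, so $n\ge7$ by Lemma~\ref{cong} or Corollary~\ref{corframe}(2), and the claim is clear.

If $n\le8$, the same results give $n_3\le2$, $n_5\le1$ and $n_7=n_9=0$, leaving at most four odd coefficients. So $n=9$. If $n_9>0$, then four of the ten coefficients are divisible by $3$ by Corollary~\ref{corframe}(2), contrary to Lemma~\ref{cong}(1). This proves (i). Parts (ii) and (iii) follow from Lemma~\ref{cong}(1) and (3).

The assertions on $n_7$ and $n_8$ in (iv) follow from Corollary~\ref{corframe}(2) and (i). If $n_6\ge2$, then (i)--(iii) force $(n_3,n_5,n_6,n_7)=(1,2,2,1)$, with $a_0$ prime to $6$. This is excluded by Lemma~\ref{cong}(4).

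For (v), apply Lemma~\ref{ineq} to $f=v_0$ and $y=-\sum_{i\ge1}(a_i/a_0)v_i=v_0$, as \eqref{lower} allows. We get $\sigma\ge2a_0$. If equality holds, then $v_0+v_1$ is short. Replacing $v_1$ by it changes $a_0$ into $|a_0-a_1|<a_0$ and keeps the other coefficients, contrary to the choice of the $v_i$.

In (vi), $a_0$ is odd and $n_2+n_4+n_6=5$. We have $n_2+n_6\ge2$, by Lemma~\ref{cong}(2) if $n_4>0$ and trivially otherwise. So $n_4\le3$ and $n_2\ge1$. The half-sum of the five $v_i$ with odd coefficient is therefore basic. It equals
\[
f=\sum_{i\ge1,\ a_i\text{ odd}}\frac{a_0-a_i}{2a_0}\,v_i-\sum_{a_i\text{ even}}\frac{a_i}{2a_0}\,v_i .
\]
Let $a_0\ge5$. By (iii) and (iv), the four coefficients in the first sum are non-negative, and at most one vanishes. So (B) holds and $\|f\|>2$. This says that the sum of the even $a_i$ exceeds the sum of the odd $a_i$ with $i\ge1$, as claimed.
\end{proof}

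\begin{prop}\label{cases}
Either $a_0,\dots,a_9$ are $2,2,3,3,3,4,4,4,5,5$ in some order (Case $0$), or we are in one of the following cases, where trailing zeros are omitted.
\[
\begin{array}{r|r|l||r|r|l}
\text{Case}&a_0&(n_2,n_3,\dots)&\text{Case}&a_0&(n_2,n_3,\dots)\\ \hline
1&7&(2,3,3,1)&9&17&(2,2,1,1,1,1,1)\\
2&7&(2,2,2,2,1)&10&17&(1,2,2,1,1,1,1)\\
3&11&(2,3,3,1)&11&17&(1,1,2,2,1,1,1)\\
4&11&(1,2,3,2,1)&12&13&(1,2,3,1,1,1)\\
5&11&(2,3,2,2)&13&14&(2,3,2,2)\\
6&13&(2,3,3,1)&14&13&(1,2,2,2,1,1)\\
7&13&(2,2,2,2,1)&15&8&(1,2,2,2,1,1)\\
8&17&(3,2,0,1,1,1,1)&16&9&(2,1,1,2,1,1,1)
\end{array}
\]
\end{prop}

\begin{proof}
We use (i)--(vi) and $\sum n_c=9$.

\case{$n_7=0$} Then $n_8=0$, and $(n_3,n_5)$ is $(3,1)$, $(2,2)$ or $(3,2)$.

For $(3,1)$, we have $n_6=0$ and $a_0$ is prime to $6$. By (vi), $n_4=3$. So $\sigma=30$ and $a_0=5,7,11,13$. These are Cases 0, 1, 3, 6.

For $(2,2)$, $a_0$ is prime to $10$ and $n_4\le3$. If $a_0=3$, then $n_6=0$ by (ii) and $n_4=3$ by (iii), which is Case 0. Otherwise (vi) gives $n_6=1$ and $n_4\in\{2,3\}$, and $3\nmid a_0$ by (ii). If $n_4=2$, then $\eta_5=0$ and $\sigma=34$, so $a_0=7$ or $13$ (Cases 2, 7). If $n_4=3$, then $\eta_5=1$ and $\sigma=36$, so $a_0=11$ (Case 4).

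For $(3,2)$, $a_0$ is prime to $15$, $n_6=0$ and $n_2+n_4=4$. We have $n_4\ge2$ by (iii), and $n_4\ne4$ by Lemma~\ref{cong}(2). If $n_4=2$, then $\eta_5=1$ and $\sigma=31$, so $a_0=4,11,14$ (Cases 0, 5, 13). If $n_4=3$, then $\eta_5=0$ and $\sigma=33$, and Lemma~\ref{cong}(2) gives $a_0\equiv2\pmod4$. So $a_0=2$ (Case 0).

\case{$n_7=1$, $n_8=0$} Then $n_6=\eta_7=1$ and
\[
3+\ep_2\le n_3+n_5,\qquad n_3\le2-\ep_3,\qquad n_5\le2-\ep_5 .
\]
Hence $\ep_2+\ep_3+\ep_5\le1$ and $\sigma\le42$, which leaves $a_0=8$ or $13$. If $n_3=n_5=2$, then $n_4=2$ by (iii) (Cases 14, 15). Otherwise $n_3+n_5=3$ and $a_0=13$, and (vi) forces $(n_3,n_4,n_5)=(2,3,1)$ (Case 12).

\case{$n_7=n_8=1$} By (iii) and (iv), $\sigma\le44$, so $a_0\in\{9,15,17\}$. If $a_0=15$, then $(n_3,n_5,n_6)=(2,1,0)$, and (iii) contradicts $n_4\le2$. So $a_0=9$ or $17$, whence $\eta_7=0$, $n_6=1$ and $n_3\le2-\ep_3$. If $(n_3,n_5)=(2,1)$, then $a_0=17$ and $n_4=0,1,2$ (Cases 8, 9, 10). If $(n_3,n_5)=(1,2)$, then (iii) gives $n_4=2$ for $a_0=17$ and $n_4=1$ for $a_0=9$ (Cases 11, 16).
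\end{proof}

\section{Exclusion of the remaining relations}\label{exclusion}

\subsection*{Case 0}
This relation also occurs in \cite[Section 7]{MS}, and the following argument is a reformulation of the perfection relation found there. Let $A,B,C,D$ be the sums of the $v_i$, including $v_0$, with $a_i=2,3,4,5$ respectively. Put
\[
f=B+C+D,\qquad h=A+B+C+D,\qquad g=A+B+2C+2D .
\]
Condition \eqref{unit} holds for $f$ and $h$ whenever $(a_i,a_j)=(3,4)$, and for $g$ whenever $(a_i,a_j)=(2,3)$. In each case there are two disjoint such pairs. So $f,g,h$ are basic and remain so after adding any $\pm v_l$, and Lemma~\ref{ineq} applies. By \eqref{rel},
\[
f-h=-A,\qquad f+g+h=-D,\qquad 3g-h=C-B,
\]
with $\|y\|=2,2,6$. The lemma, applied to $f$, $h$, $g$ respectively, gives $f\cdot h\ge0$, $(f+g)\cdot h\le0$ and $g\cdot h>0$. These are incompatible.

\subsection*{Notation for the other cases}
Let $V_c$ be the sum of the $v_i$ with $i\ge1$ and $a_i=c$, and write
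\[
[x_2,x_3,\dots]=\sum_c x_cV_c,\qquad\text{so that}\qquad \|[x_2,x_3,\dots]\|=\sum_c n_c|x_c| .
\]
By \eqref{rel}, the vector $\frac1{a_0}[x_2,x_3,\dots]$ lies in $\Lb$ if there is an integer $t$ with $x_c\equiv tc\pmod{a_0}$ for all $c$. It is then basic if $x_c=\pm1$ for some $c$ with $n_c>0$. From now on Lemma~\ref{ineq} is always used in situation (B).

\subsection*{Cases 1 to 11}
The following table gives two basic vectors $f,g\in\Lb$ and two positive integers $\alpha,\beta$ for each case.
\[
\begin{array}{c|c|l|l}
\text{Cases}&\alpha,\ \beta&a_0f\text{ above }a_0g&\alpha f+g\text{ above }\beta g-f\\ \hline
1,2&3,\ 2&[-1,2,-2,1,4]&[0,1,-1,0,2]\\
&&[3,1,-1,-3,2]&[1,0,0,-1,0]\\ \hline
3,4,5&2,\ 5&[-5,-2,1,4,-4]&[-1,0,0,1,-1]\\
&&[-1,4,-2,3,-3]&[0,2,-1,1,-1]\\ \hline
6&5,\ 5&[-5,-1,3,7]&[-2,0,1,3]\\
&&[-1,5,-2,4]&[0,2,-1,1]\\ \hline
7&2,\ 6&[-5,-1,3,-6,-2]&[-1,0,0,-1,0]\\
&&[-3,2,-6,-1,4]&[-1,1,-3,0,2]\\ \hline
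8,9&4,\ 4&[-3,4,-6,1,8,-2,5]&[-1,1,-1,0,2,0,1]\\
&&[-5,1,7,-4,2,8,-3]&[-1,0,2,-1,0,2,-1]\\ \hline
10&2,\ 8&[-5,1,7,-4,2,8,-3]&[-1,0,1,0,0,1,0]\\
&&[-7,-2,3,8,-4,1,6]&[-3,-1,1,4,-2,0,3]\\ \hline
11&2,\ 8&[-7,-2,3,8,-4,1,6]&[-1,0,0,1,0,0,1]\\
&&[-3,4,-6,1,8,-2,5]&[-1,2,-3,0,4,-1,2]
\end{array}
\]
With the multiplicities of Proposition~\ref{cases}, the last column shows that
\[
\|\alpha f+g\|\le2\alpha\qquad\text{and}\qquad\|\beta g-f\|\le2\beta .
\]
Both expressions involve at least three of the $v_i$. Lemma~\ref{ineq} gives $f\cdot g<0$ when applied to $f$ and $\alpha f+g$, and $f\cdot g>0$ when applied to $g$ and $\beta g-f$. This is a contradiction.

\subsection*{Cases 12 and 13}
Take $f=\frac1{13}[-5,-1,3,-6,-2,2]$ in Case 12 and $f=\frac17[-1,2,-2,1]$ in Case 13. Both are basic; for the second, use \eqref{unit} with $(a_i,a_j)=(3,2)$. Both have $\|f\|=2$, contrary to Lemma~\ref{ineq}.

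\subsection*{Case 14}
Define basic vectors $f,g,h$ by
\begin{gather*}
13f=[-5,-1,3,-6,-2,2],\qquad 13g=[-3,2,-6,-1,4,-4],\\
13h=[-1,5,-2,4,-3,3].
\end{gather*}
We apply Lemma~\ref{ineq} four times.
\[
\begin{array}{c|l|c|l}
\text{vector}&y&\|y\|&\text{conclusion}\\ \hline
f&2f+g=[-1,0,0,-1,0,0]&3&N(f)\le-2f\cdot g\\
g&2g-f-h=[0,0,-1,0,1,-1]&4&-f\cdot g\le g\cdot h\\
h&4h+3g=[-1,2,-2,1,0,0]&11&2g\cdot h<N(h)\\
f+h&2f+3h=[-1,1,0,0,-1,1]&5&N(h)\le N(f)
\end{array}
\]
Together these give $N(f)<N(f)$.

\subsection*{Case 15}
Write
\[
P=V_3-V_5=p_1+p_2+p_3+p_4,\qquad R=V_6-V_2=r_1+r_2,
\]
$u=-V_7$ and $V_4=w_1+w_2$. Up to sign, the $p_i$, $r_i$, $u$, $w_i$ are $v_1,\dots,v_9$. The four vectors $\frac18(P+2R+3u)+\frac12(\pm w_1\pm w_2)$ are basic. Averaging their norms shows that the lattice vector $x=\frac14(P+2R+3u)$ has $N(x)>2$.

The lattice also contains $x-R$ and all the vectors
\[
\tfrac14(P-u)+\tfrac12(\pm r_1\pm r_2),\qquad \tfrac12(\pm p_1\pm p_2\pm p_3\pm p_4\pm u).
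\]
They do not involve $w_1$, so they lie outside $\Z v_0$ and have norm at least $1$. Add the norms of $x$, $x-R$ and $\frac14(P-u)\pm\frac12(r_1-r_2)$. This gives
\[
N(P+3u)+N(P-u)>24 .
\]
Averaging over the first displayed family gives $N(P-u)\ge8$. Hence
\[
4N(P)+12=N(P+3u)+3N(P-u)>40,
\]
that is, $N(P)>7$. Averaging over the sign of $u$ in the second family shows that each of
\[
p_1+p_2-p_3-p_4,\qquad p_1-p_2+p_3-p_4,\qquad p_1-p_2-p_3+p_4
\]
has norm at least $3$. But these three norms and $N(P)$ add up to $16$, a contradiction.

\subsection*{Case 16}
Put $W=V_3-V_6$, and define basic vectors $f,g,h$ by
\begin{gather*}
9f=[1,-3,2,-2,3,-1,4],\qquad 9g=[4,-3,-1,1,3,-4,-2],\\
9h=[2,3,4,-4,-3,-2,-1].
\end{gather*}
Then
\[
2f-h+W=V_8,\qquad 2g+f+W=V_2-V_7,\qquad 2h-g-W=V_4-V_5,
\]
with $\|y\|=1,3,3$. Apply Lemma~\ref{ineq} to $f,g,h$ respectively and add. The result is
\[
2N(f)+N(f+g-h+W)\le N(W).
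\]
Here $N(f)>1$, and $f+g-h+W=\frac13[1,0,-1,1,0,-1,1]$ has norm at least $1$ by \eqref{lower}. So $N(W)>3$. But $V_3$ and $V_6$ are single vectors of norm $1$, so $N(W)=4-N(V_3+V_6)\le3$.

\medskip
All the cases of Proposition~\ref{cases} are impossible, and Theorem~\ref{main} is proved. \qed

\section{A counterexample of minimum $3$}\label{example}

We now prove Theorem~\ref{min3}. Like Conway and Sloane \cite{CS}, we use $n+1$ generators whose relation has only the coefficients $2$ and $3$.

Index the coordinates of $\Z^{20}$ by the $8$ vertices and the $12$ edges of a cube, writing $y_p$ for a vertex $p$ and $z_e$ for an edge $e$. Let $\bar p$ be the vertex opposite to $p$. Define
\[
Q(y,z)=\sum_{\{p,\bar p\}}(y_p-y_{\bar p})^2+\sum_e c_e,
\]
where, for the edge $e$ with ends $p$ and $q$,
\[
c_e=\frac{(y_p-y_q)^2+(3z_e-y_p-y_q)^2}3 .
\]
Expanding gives
\[
Q=3\sum_p y_p^2+3\sum_e z_e^2-2\sum_{p\in e}y_pz_e-2\sum_{\{p,\bar p\}}y_py_{\bar p}.
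\]
So $Q$ is positive semi-definite and has an integral matrix. Its kernel in $\Z^{20}$ is generated by the vector $a$ with all $y_p=3$ and all $z_e=2$. Thus $L=\Z^{20}/\Z a$ is an integral lattice of dimension $19$, generated by the images of the $20$ unit vectors, which have norm $3$.

We claim that, up to sign, these are the only non-zero vectors of $L$ of norm at most $3$. Suppose that $Q(y,z)\le3$. Each $c_e$ is $0$ or at least $\frac13$, and there are twelve edges. So some $c_e$ vanishes, and the ends of $e$ then satisfy $y_p=y_q\equiv0\pmod3$. After subtracting a multiple of $a$, the set $U=\{p\mid y_p\ne0\}$ has at most six elements. Every edge with exactly one end in $U$ has $c_e\ge\frac23$.

Suppose that $2\le|U|\le6$. Then at least four edges leave $U$. If $U$ is not stable under $p\mapsto\bar p$, we get $Q\ge\frac83+1>3$. If it is stable, at least six edges leave $U$, because the quotient of the cube graph by $p\mapsto\bar p$ is the complete graph on four vertices. Then $Q\ge4$. Hence $|U|\le1$.

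If $U=\{p\}$, then $Q\ge y_p^2+2\ge3$, with equality only for $y_p=\pm1$ and $z=0$. If $U$ is empty, then $Q=3\sum z_e^2$. This proves the claim.

So $L$ has minimum $3$ and exactly $20$ pairs of minimal vectors. They generate $L$, while omitting one pair leaves a sublattice of index $2$ or $3$. Hence they contain no basis. For $n>19$, take the orthogonal sum of $L$ and $n-19$ copies of $\sqrt3\,\Z$. \qed

\end{document}
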